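\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Is}{H^{\mathrm{Is}}}
\newcommand{\Hub}{H^{\mathrm{Hub}}}
\newcommand{\ZR}{H^{\mathrm{ZR}}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\acc}{\operatorname{acc}(\mathcal{C})}

\begin{document}
\title{Universal quantum computation in the mixed-field Ising chain with site independent and time independent couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the quantum Ising chain with a uniform nearest neighbour coupling and uniform transverse and longitudinal fields, started from a computational basis state. We show that it reproduces the transition probabilities of any two-species Hubbard chain with site dependent hopping amplitudes and potentials, these coefficients being written in the initial state. We also show that such Hubbard chains can run arbitrary quantum circuits. Hence the Ising chain is a universal quantum computer, and estimating the value of one spin at a later time is BQP-complete. The couplings are polynomially bounded and depend only on the size of the circuit. The smallest local dimension previously known for a universal, time independent, translation invariant nearest neighbour chain was $10$, with couplings independent of the size (Nagaj and Wocjan, Phys.\ Rev.\ A 78, 032311 (2008)).
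\end{abstract}

\section{Introduction}

A Hamiltonian quantum cellular automaton is a chain of $d$-level systems evolving under a time independent Hamiltonian in which the same two-site term acts on every bond. It is universal if every quantum circuit can be written in a computational basis state in such a way that, after a polynomially long time, the output can be read from a few sites. Universal automata were constructed by Vollbrecht and Cirac \cite{VC} with $d=30$ and by Kay \cite{Kay} with $d=31$. Nagaj and Wocjan \cite{NW} reached $d=10$, and asked whether the dimension can be lowered while translation invariance is kept. To our knowledge, smaller dimensions have been obtained only by giving up translation invariance, as in the $d=8$ chain of Chase and Landahl \cite{CL}, or by enlarging the range of the interaction, as in the work of Wei and Liang \cite{WL}. All these Hamiltonians were designed for the purpose. For $d=2$, the standard interacting example of a chain of the above form is the mixed-field Ising chain, which is widely used as a model of thermalization and of arrays of Rydberg atoms.

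This paper has two goals. The first is to show that the uniform Ising chain, in a suitable regime, contains all Hubbard chains with site dependent coefficients. This is Theorem \ref{thm:sim}. The second is to show that those Hubbard chains can run quantum circuits without external control, which is Theorem \ref{thm:hub}. Together they give the universality of the Ising chain, stated in Theorem \ref{thm:main}. Thus the dimension in the question of Nagaj and Wocjan can be lowered to the least possible value $d=2$, provided that the couplings are allowed to grow polynomially with the size of the computation.

\subsection{Definition of the models}

The Ising chain of length $\ell$ has the orthonormal basis $|z\rangle$, $z\in\{0,1\}^\ell$. Let $X_j$ flip the letter $z_j$ and let $\hat z_j$ be multiplication by $z_j$. The Hamiltonian is
\begin{equation}\label{eq:Ising}
\Is=U\sum_{j=1}^{\ell-1}\hat z_j\hat z_{j+1}+\Delta\sum_{j=1}^{\ell}\hat z_j+\sum_{j=1}^{\ell}X_j .
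\end{equation}
In terms of $Z_j=1-2\hat z_j$ it equals, up to a constant, $\frac U4\sum_{j=0}^{\ell}Z_jZ_{j+1}-\frac{U+\Delta}2\sum_jZ_j+\sum_jX_j$ with fixed boundary spins $Z_0=Z_{\ell+1}=1$. A real symmetric Hamiltonian and its negative have the same transition probabilities, so our results also hold for the ferromagnetic sign.

A \emph{Hubbard chain} has sites $x=1,\dots,S$ and two species $a\in\{+,-\}$ of fermions, with annihilation operators $c_{a,x}$. Given real symmetric tridiagonal matrices $h^+$ and $h^-$, its Hamiltonian is
\begin{equation}\label{eq:Hub}
\Hub=\sum_{a}\sum_{x,y}h^a_{xy}\,c^*_{a,x}c_{a,y}+\sum_x c^*_{+,x}c_{+,x}\,c^*_{-,x}c_{-,x}.
\end{equation}
We take the entries of $h^\pm$ rational. A configuration is denoted by $\sigma=(\sigma_{a,x})$, $\sigma_{a,x}\in\{0,1\}$. The particle numbers $N_+$ and $N_-$ are conserved.

A \emph{circuit of size $n$} has at most $n$ qubits, all starting in $|0\rangle$, and at most $n$ gates, each a NOT, Toffoli or Hadamard gate. These gates suffice for BQP \cite{Shi,Aha}. We write $\acc$ for the probability that the last qubit of the circuit $\mathcal C$ is finally found in the state $1$.

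\subsection{Relationship between the Ising chain and a quantum zero range process}\label{sec:ZR}

Put $z_0=z_{\ell+1}=0$ and cut the word $z_0z_1\cdots z_{\ell+1}$ between every two equal neighbouring letters. Number the pieces $0,\dots,D$. The cut between pieces $k-1$ and $k$ has a \emph{colour} $s_k\in\{0,1\}$, the common value of the two letters, and we set $s_0=s_{D+1}=0$. Piece $k$ is an alternating word which begins with $s_k$ and ends with $s_{k+1}$. Its length is therefore $1+|s_k-s_{k+1}|+2\eta_k$ for an integer $\eta_k\ge0$. We regard piece $k$ as a site holding $\eta_k$ particles. The word is determined by these data, and we denote it by $z(s,\eta)$.

When $U$ and $\Delta$ are large, the leading resonant move exchanges two different neighbouring letters whose outer neighbours agree. With $\bar b=1-b$ and the cut shown by a bar, it reads
\begin{equation}\label{eq:move}
b\,\bar b\,b\mid b\quad\longleftrightarrow\quad b\mid b\,\bar b\,b .
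\end{equation}
It carries one particle across a cut of colour $b$ and preserves all colours. Its amplitude depends on $b$. So the initial state of the uniform chain selects the site dependent jumping amplitudes of a zero range system.

Let $\phi_k$ remove one particle from site $k$, with coefficient $1$, and annihilate the states with $\eta_k=0$. Put $\phi_{-1}=\phi_{D+1}=0$. We will see that the effective Hamiltonian is
\begin{equation}\label{eq:ZR}
\ZR=\sum_{k=0}^{D+1}\varepsilon^{s_k}(\phi_k-\phi_{k-1})^*(\phi_k-\phi_{k-1})+(1+\varepsilon)\sum_{k=0}^D(\eta_k-1)_+,\qquad \varepsilon=\frac{\Delta}{\Delta+2U}.
\end{equation}

In spin variables this second order Hamiltonian is known: see Lin and Motrunich \cite{LM} and Bastianello, Borla and Moroz \cite{BBM}. The splitting into exponentially many sectors is studied in \cite{YLGI,BBM}. The passage to occupation numbers is a variant of the particle--spacing duality of Spitzer \cite{Spi}. The $\phi_k$ are the $q$-boson operators at $q=0$ \cite{BIK}, and the move \eqref{eq:move} with equal amplitudes defines the folded XXZ chain, see \cite{Poz}.

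\subsection{Main results}

In the statements below $c$ denotes an absolute constant, and all objects whose existence is asserted can be computed classically in polynomial time.

\begin{theorem}\label{thm:sim}
For every integer $R\ge2$ there are positive integers $U,\Delta\le R^c$ and a positive rational $\tau\le R^c$ with the following property. Consider a Hubbard chain with $S\le R$ and $|h^a_{xy}|\le R$, and fix $N_+,N_-$. Then there are a length $\ell\le R^c$, a site $j$, and an injection $\sigma\mapsto z(\sigma)\in\{0,1\}^\ell$ with $z(\sigma)_j=1-\sigma_{-,S}$, such that for all $\sigma$ and $0\le t\le R$,
\[
\sum_{\sigma'}\Bigl|\,|\langle z(\sigma')|e^{-i\tau t\Is}|z(\sigma)\rangle|^2-|\langle\sigma'|e^{-it\Hub}|\sigma\rangle|^2\Bigr|\le\frac1R .
\]
\end{theorem}

The second result concerns the Hubbard chain alone.

\begin{theorem}\label{thm:hub}
For every $n\ge2$ there is a positive rational $t\le n^c$ with the following property. For every circuit $\mathcal C$ of size $n$ there are a Hubbard chain with $S\le n^c$ and $|h^a_{xy}|\le n^c$, and an initial configuration, for which the probability of $\sigma_{-,S}=0$ at time $t$ is within $1/n$ of $\acc$.
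\end{theorem}

Hopping particles with density interactions were used for universal computation by Childs, Gosset and Webb \cite{CGW}, by Bao, Hayden, Salton and Thomas \cite{BHST}, and by Lloyd and Terhal \cite{LT}. Those constructions use graphs other than a path, or external control.

Apply Theorem \ref{thm:hub} with $3n$ in place of $n$, and then Theorem \ref{thm:sim} with $R=\lceil(3n)^c\rceil\ge3n$. The total error in the probability of an event is at most $1/(3n)+2/R\le1/n$. This gives our main result.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are positive integers $U,\Delta\le n^c$ and a positive rational $t\le n^c$, depending only on $n$, with the following property. For every circuit $\mathcal C$ of size $n$ there are a word $z$ of length at most $n^c$ and a site $j$ such that
\[
\bigl|\langle z|e^{it\Is}\,\hat z_j\,e^{-it\Is}|z\rangle-\acc\bigr|\le\frac1n .
\]
\end{theorem}

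\begin{remark}
The two-site term in \cite{NW} is a single fixed matrix, whereas our $U$ and $\Delta$ grow with $n$. We do not prove universality at fixed $U$ and $\Delta$, and we do not lower the dimension $10$ for a fixed term. The exponent $c$ given by our proof is very large.
\end{remark}

Two recent lines of work on qubits are close to Theorem \ref{thm:main}. Cesa and Pichler \cite{CP} and Werner \cite{Wer} obtain universality for Rydberg arrays and Ising models with a global drive, but the drive depends on time. The ground energy problem on a line of qubits was shown to be QMA-complete in \cite{Line}, with a site dependent Hamiltonian that encodes the instance. In \eqref{eq:Ising} nothing depends on time or position, and the circuit enters only through $z$.

\begin{corollary}
The following promise problem is BQP-complete. Given $z$, $j$, integers $U,\Delta$ in unary, and a rational $t$ with a bound on $|t|$ in unary, decide whether $\langle z|e^{it\Is}\hat z_je^{-it\Is}|z\rangle$ is at least $2/3$ or at most $1/3$.
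\end{corollary}

Hardness follows from Theorem \ref{thm:main} after error reduction, and membership follows from Hamiltonian simulation \cite{Llo}.

\subsection*{Organization of the paper}

Section \ref{sec:sim} contains the proof of Theorem \ref{thm:sim}, and Section \ref{sec:comp} that of Theorem \ref{thm:hub}. The two sections share only Proposition \ref{prop:pert}. The constants in $O(\cdot)$ and $\asymp$ are absolute, and for operators $O(\cdot)$ refers to the operator norm.

\section{Simulation of a Hubbard chain}\label{sec:sim}

We write $\dG(J)$ for the operator induced on $\Lambda^N\mathbb C^I$ by a one-particle operator $J$, that is, the sum of its actions on the $N$ factors. A configuration of hard-core particles at $i_1<\dots<i_N$ is identified with $\delta_{i_1}\wedge\dots\wedge\delta_{i_N}$. For tridiagonal $J$ this turns hard-core hopping with matrix $J$ into $\dG(J)$.

We need the following form of standard degenerate perturbation theory, cf.\ \cite{BDL}.

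\begin{proposition}\label{prop:pert}
(a) Let $H$ and $K$ be self-adjoint operators on finite dimensional spaces. Let $\Phi_0,\Phi$ be linear maps from the space of $K$ to that of $H$. Then
\[
\|e^{-itH}\Phi_0-\Phi_0e^{-itK}\|\le2\|\Phi-\Phi_0\|+|t|\,\|H\Phi-\Phi K\| .
\]
(b) Let $H=H_0+V$, with $H_0,V$ self-adjoint and $\|V\|\le v\le g$, where the nonzero eigenvalues of $H_0$ have modulus at least $g$. Let $P$ be the projection on $\ker H_0$, and let $G$ be the inverse of $H_0$ on $(\ker H_0)^\perp$, extended by zero. Then $K=PVP-PVGVP$ satisfies
\[
(e^{-itH}-e^{-itK})P=O\bigl(v/g+|t|v^3/g^2\bigr).
\]
\end{proposition}

\begin{proof}
For (a), integrate the derivative of $e^{-i(t-t')H}\Phi e^{-it'K}$ in $t'$. For (b), take $\Phi_0=P$ and $\Phi=P-GVP+GVGVP-G^2VPVP$. Both $H\Phi$ and $\Phi K$ equal $K-GVPVP+O(v^3/g^2)$.
\end{proof}

\subsection{Reduction to weakly interacting fermions}

\paragraph{The zero range Hamiltonian}

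Let $1/\varepsilon\ge3$ be an odd integer and let $U=(1/\varepsilon-1)\Delta/2$, in agreement with \eqref{eq:ZR}. Put $\gamma_k=1/(\Delta+kU)$ and $\mu=\gamma_0-\gamma_1$. Then $\gamma_1-\gamma_2=\varepsilon\mu$ and $\mu\ge1/(2\Delta)$.

\begin{proposition}\label{prop:ZR}
Fix colours with $s_1=s_D=1$ and a number $N$ of particles. Let $\iota|\eta\rangle=(-1)^{\sum_kk\eta_k}|z(s,\eta)\rangle$. If $\Delta\ge\ell$, then for some real constant $E_0$,
\[
e^{-it(\Is-E_0)}\iota-\iota\,e^{-it\mu\ZR}=O\bigl(\ell/\Delta+|t|\ell^3/\Delta^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $\#_u$ count the occurrences of a word $u$ in $z$. The moves \eqref{eq:move} connect all $z(s,\eta)$ with the given $s$ and $N$, and they preserve $\#_1$ and $\#_{11}$. So the diagonal part of $\Is$ is constant on the range of $\iota$. Subtract this constant from it to get $H_0$, and let $V=\sum_jX_j$. The spectrum of $H_0$ lies in $\Delta\mathbb Z$, so Proposition \ref{prop:pert}(b) applies with $g=\Delta$ and $v=\ell$.

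Flipping $z_j$ changes the energy by $(1-2z_j)/\gamma_{z_{j-1}+z_{j+1}}\ne0$, hence $PVP=0$. If two flips at distance at least $2$ have total energy change zero, their two orders cancel in $-PVGVP$. Two adjacent flips have total energy change zero exactly when they form a move \eqref{eq:move}. The two orders then contribute $\gamma_b-\gamma_{b+1}=\mu\varepsilon^b$. Thus $K$ preserves the range of $\iota$, and after the sign change in $\iota$ its off-diagonal part is that of $\mu\ZR$.

The diagonal part of $K$ is
\[
\sum_{j=1}^\ell(2z_j-1)\gamma_{z_{j-1}+z_{j+1}}=\gamma_0(2\#_1-\ell)-\mu(4\#_{11}-2\#_1+z_1+z_\ell)+\mu(1-\varepsilon)(\#_{111}-\#_{101}).
\]
Since $s_1=s_D=1$ forces $z_1=z_\ell=1$, only the last term varies. Assign each occurrence of $111$ or $101$ to the piece containing its middle letter. Piece $k$ contributes to $\#_{111}-\#_{101}$ the amount $\mathbf 1_{\eta_k\ge1}-\eta_k$, $-\eta_k$ or $1-\mathbf 1_{\eta_k\ge1}-\eta_k$, according as $s_k+s_{k+1}$ is $0$, $1$ or $2$. Up to a constant, the diagonal part is therefore
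\[
\mu(1-\varepsilon)\sum_k(1-s_k-s_{k+1})\mathbf 1_{\eta_k\ge1}=\mu\sum_k\bigl(\varepsilon^{s_k}+\varepsilon^{s_{k+1}}-1-\varepsilon\bigr)\mathbf 1_{\eta_k\ge1}.
\]
As $\phi_k^*\phi_k=\mathbf 1_{\eta_k\ge1}=\eta_k-(\eta_k-1)_+$, this differs from the diagonal part of $\mu\ZR$ by a constant.
\end{proof}

\paragraph{Blocks}

To a word $(m_1,\dots,m_I)$ of positive integers we associate the colours
\[
s_1\cdots s_D=1\,0^{m_1-1}\,1\,0^{m_2-1}\,1\cdots1\,0^{m_I-1}\,1 .
\]
The sites $1,\dots,D-1$ then form \emph{blocks} of sizes $m_1,\dots,m_I$, separated by weak bonds. We count the end sites $0$ and $D$ as blocks $0$ and $I+1$, of size $1$. Let $\Theta_i$ be the operator $(\phi_k-\phi_{k-1})^*(\phi_k-\phi_{k-1})$ of the bond between blocks $i$ and $i+1$. For the rest of this section we write
\[
\ZR=H_0+\varepsilon H_1,\qquad H_1=\sum_i\Theta_i+\sum_k(\eta_k-1)_+ ,
\]
and $P,G$ refer to this $H_0$. With $N$ particles, $0\le H_0,H_1\le5N$. Define the tridiagonal matrix $J$ of the word by
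\[
J_{ii}=2/m_i,\qquad J_{i,i+1}=J_{i+1,i}=-1/\sqrt{m_im_{i+1}} .
\]

\begin{proposition}\label{prop:blocks}
(a) The kernel of $H_0$ is spanned by the states in which the end sites are empty and each other block is empty or holds one particle with a constant wave function. The nonzero eigenvalues of $H_0$ are at least $(\max_im_i)^{-2}$.

(b) Identifying $\ker H_0$ with $\Lambda^N\mathbb C^I$, we have $PH_1P=\dG(J)$.

(c) We have $W:=PH_1GH_1P=\sum_iW_i$, where $W_i$ acts only on blocks $i-1,\dots,i+2$ and depends only on them. It conserves the number of particles, vanishes when blocks $i$ and $i+1$ are empty, and has norm $O(\max(m_i,m_{i+1})^2)$.
\end{proposition}

\begin{proof}
The operator $H_0$ is a sum of nonnegative operators on the separate blocks. An occupied end site has energy at least $1$. One particle in another block, of size $m$, is governed by the Laplacian of a path. Its kernel consists of the constants, and its other eigenvalues are at least $4/m^2$.

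Suppose such a block holds at least two particles, with wave function $\psi$. For each configuration $\zeta$ with one particle less, choose an occupied site $k(\zeta)$. By the Cauchy--Schwarz inequality,
\[
\sum_k|\psi(\zeta+\delta_k)|^2\le m^2\Bigl(|\psi(\zeta+\delta_{k(\zeta)})|^2+\sum_k|\psi(\zeta+\delta_k)-\psi(\zeta+\delta_{k-1})|^2\Bigr),
\]
where the sums run over the sites and the inner bonds of the block. Sum over $\zeta$. A configuration $\eta$ occurs as $\zeta+\delta_{k(\zeta)}$ at most $\sum_k(\eta_k-1)_+$ times. Hence $\|\psi\|^2\le m^2\langle\psi,H_0\psi\rangle$, which proves (a).

Part (b) follows since a constant unit wave function on block $i$ has the value $m_i^{-1/2}$.

For (c), put $W_i=PH_1G\Theta_iP$. In the range of $(1-P)\Theta_iP$, all blocks except $i$ and $i+1$ are in their kernels, and at least one of these two is not. So $G$ acts on these two blocks only, with norm at most $\max(m_i,m_{i+1})^2$. Only $\Theta_{i-1},\Theta_i,\Theta_{i+1}$ can lead back to $\ker H_0$, and each has norm at most $4$.
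\end{proof}

By Proposition \ref{prop:pert}(b), the evolution on $\ker H_0$ is governed by $\varepsilon(\dG(J)-\varepsilon W)$. We now choose the word so that this becomes a Hubbard Hamiltonian. Each Hubbard site will be a copy of one word, the \emph{molecule}, so that different sites are exactly in resonance. The coefficients $h^a_{xy}$ will be set by words placed between the molecules, the \emph{couplers}.

\subsection{Molecules and couplers}

\subsubsection{The molecule}

Let $Q$ be a large integer, let $M\ge Q^2$ be an integer, and put $L=M^{36}$ and $\kappa=M^{-137}$. The molecule is the word
\[
(L,\underbrace{M,\dots,M}_{100},\,M,\,\mathbf 1,\,QM^2,\,\mathbf 1,\,M+1,\underbrace{M,\dots,M}_{100},L).
\]
Its two blocks of size $1$ are called \emph{traps}. The left one has index $i_+$ and the right one has index $i_-$.

\begin{proposition}\label{prop:mol}
The matrix $J$ of the molecule has two eigenvalues $e_+>e_-$ with
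\[
e_\pm-2\asymp M^{-1},\qquad e_+-e_-\asymp M^{-2},
\]
and its other eigenvalues lie in $[0,4/M]$. The unit eigenvectors $f^a=(\sqrt{m_i}\,u^a_i)_i$ can be chosen so that $f^a=\delta_{i_a}+O(1/Q)$. Their first two and last two components are $O(M^{-100})$. The first and last entries $l_a,r_a$ of $u^a$ satisfy
\[
|l_+|\asymp|r_-|\asymp\kappa,\qquad|l_-|\asymp|r_+|\asymp\kappa/Q .
\]
\end{proposition}

\begin{proof}
We have $J\ge0$, and deleting the traps leaves a matrix of norm at most $4/M$. By interlacing, at most two eigenvalues exceed $4/M$.

For $e\in[2,3]$ we solve the eigenvalue equation $(2-em_i)u_i=u_{i-1}+u_{i+1}$ from the two ends inward. On each block before a trap, $u$ equals $-\rho$ times its value on the next block inward. Here $\rho=1/(em_i-2-\rho_{\mathrm{prev}})$, starting with $\rho_{\mathrm{prev}}=0$. Thus $\rho\asymp1/m_i$ and $d\rho/de=O(1/m_i)$. Let $\rho_\pm(e)$ be the ratios next to the two traps. They have the same $\rho_{\mathrm{prev}}$, so $\rho_+-\rho_-=e\rho_+\rho_-\asymp M^{-2}$. On the middle block, $u=-\nu(e)(u_{i_+}+u_{i_-})$ with $\nu(e)=1/(eQM^2-2)$. The two remaining equations are
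\[
(e-2)\begin{pmatrix}u_{i_+}\\u_{i_-}\end{pmatrix}=\begin{pmatrix}\rho_++\nu&\nu\\\nu&\rho_-+\nu\end{pmatrix}\begin{pmatrix}u_{i_+}\\u_{i_-}\end{pmatrix}.
\]
The two eigenvalues of this matrix are $\asymp M^{-1}$, differ by $\asymp M^{-2}$, and are $O(1/M)$-Lipschitz in $e$. Each of them therefore equals $e-2$ at exactly one point, and these points $e_\pm$ satisfy the stated estimates.

Since $\nu/(\rho_+-\rho_-)\asymp1/Q$, we have $|u^a_{i_{-a}}/u^a_{i_a}|\asymp1/Q$. The part of $f^a$ outside the traps has norm $O(M^{-1/2})=O(1/Q)$. The other estimates follow by multiplying the ratios, as $\kappa=M^{-101}/L$.
\end{proof}

Let $W^\circ$ be the operator $W$ for the word consisting of one molecule. Put $\Psi_\pm=f^\pm$ and $\Psi_{+-}=f^+\wedge f^-$, and let $w_\bullet=\langle\Psi_\bullet,W^\circ\Psi_\bullet\rangle$. The Hubbard interaction will be proportional to
\[
w=w_{+-}-w_+-w_- .
\]

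\begin{proposition}\label{prop:int}
We have $\|W^\circ\Psi_\bullet\|=O(M^5)$, $w>0$ and $1/w=O(M^5)$.
\end{proposition}

\begin{proof}
A bond adjacent to a block of size $L$ contributes $O(L^2M^{-100})=O(M^{-28})$ to $W^\circ\Psi_\bullet$. Every other bond contributes $O(Q^2M^4)=O(M^5)$.

To bound $w$ from below we compare with hard-core particles, for which it would vanish. Regard $u^a$ as a one-particle wave function on the sites, constant on blocks. Let $v^a\perp\ker H_0$ solve $H_0v^a=(H_1-e_a)u^a$, so that $w_a=\langle v^a,H_0v^a\rangle$. Let $\Pi$ be the projection on the two-particle configurations with no doubly occupied site. In its range, define
\[
\Psi=u^+\wedge u^-,\qquad\Psi'=v^+\wedge u^-+u^+\wedge v^- .
\]
Then $\Psi$ is the vector $\Psi_{+-}$ of $\ker H_0$. With $F=(H_1-e_+-e_-)\Psi=(1-P)H_1\Psi$ we have $w_{+-}=\langle F,GF\rangle$.

The operators $\Pi H_0\Pi$ and $\Pi H_1\Pi$ are $\dG$ of their one-particle versions. Hence $\Pi H_0\Psi'=\Pi F$, and
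\[
\langle\Psi',F\rangle=\langle\Psi',H_0\Psi'\rangle=w_++w_- .
\]
Put $F'=F-H_0\Psi'$, which is orthogonal to $\ker H_0$. Expanding the square and using $H_0\le10$, we get
\[
w=\langle F',GF'\rangle\ge\|F'\|^2/10 .
\]
Consider the configuration with both particles in the trap $i=i_+$. No particle enters a trap under $H_0$, so $H_0\Psi'$ vanishes there. The value of $-F'$ at this configuration is thus
\[
(u^+_{i-1}u^-_i-u^-_{i-1}u^+_i)+(u^+_iu^-_{i+1}-u^-_iu^+_{i+1}).
\]
The first bracket equals $(\rho_+(e_-)-\rho_+(e_+))u^+_iu^-_i=O(Q^{-1}M^{-3})$. The second is $-(1+O(1/Q))/(2QM^2)$. So $1/\|F'\|^2=O(Q^2M^4)=O(M^5)$.
\end{proof}

\subsubsection{The couplers}

\begin{proposition}\label{prop:coupler}
Let $Z$ be a large integer and $M\ge Z^7$. Suppose $|\alpha_a|\le Z$ and $1/Z\le|\beta_a|\le Z$ for $a=\pm$. Then there is a word of length $O(M^2)$, with letters at most $Z+1$, which begins and ends with at least four letters $1$ and has the following property. For $a=\pm$, its matrix $J-e_a$ has an inverse of norm $O(M^3)$, whose four corner entries are
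\[
\begin{pmatrix}0&\beta_a\\\beta_a&\alpha_a\end{pmatrix}+O(Z^6/M).
\]
\end{proposition}

\begin{proof}
For a word $(m_1,\dots,m_I)$ let
\[
A(m,e)=\begin{pmatrix}2-em&-1\\1&0\end{pmatrix},\qquad\mathsf T(e)=A(m_I,e)\cdots A(m_1,e).
\]
Let $d(i,j)$ be the upper left entry of $A(m_j,e)\cdots A(m_i,e)$, an empty product being the identity. By Cramer's rule,
\begin{equation}\label{eq:Cramer}
(J-e)^{-1}_{ij}=\sqrt{m_im_j}\;d(1,i-1)\,d(j+1,I)/\mathsf T_{11},\qquad i\le j .
\end{equation}
If $m_1=m_I=1$, the entries $(1,1)$, $(1,I)$, $(I,I)$ are $-\mathsf T_{12}/\mathsf T_{11}$, $1/\mathsf T_{11}$, $\mathsf T_{21}/\mathsf T_{11}$. It is therefore enough for the corner entries to achieve
\begin{equation}\label{eq:target}
\mathsf T(e_a)=\begin{pmatrix}1/\beta_a&0\\\alpha_a/\beta_a&\beta_a\end{pmatrix}+O(Z^2/M),\qquad a=\pm .
\end{equation}

Let $\mathsf R(\theta)$ be the rotation by $\theta$, and write $2-e_a=2\cos\theta_a$ with $\theta_a\in(0,\pi)$. Then $\theta_a-\pi/2\asymp M^{-1}$ and $\theta_+-\theta_-\asymp M^{-2}$. The matrix $A(1,e_a)$ is conjugate to $\mathsf R(\theta_a)$ by $\left(\begin{smallmatrix}\sin\theta_a&\cos\theta_a\\0&1\end{smallmatrix}\right)$. So $A(1,e_a)^{4k}=\mathsf R(4k\theta_a)+O(1/M)$ uniformly in $k$.

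Every pair of angles is within $O(1/M)$ of $(4k\theta_+,4k\theta_-)$ modulo $2\pi$, for some $1\le k=O(M^2)$. Indeed, first choose $k$ to match the difference of the angles. Then increase $k$ by $O(M)$ to match the first angle, which changes the difference by $O(1/M)$. Thus a run of letters $1$ performs two independently prescribed rotations at the two energies.

Put $A_0=A(Z+1,2)$, so that $\|A_0\|\ge2Z$. By the singular value decomposition, $\|A_0\mathsf R(\theta)A_0\|$ takes all values in $[1,\|A_0\|^2]$. Hence every matrix in $SL_2(\mathbb R)$ of norm at most $4Z^2$ has the form $\mathsf R(\theta)A_0\mathsf R(\theta')A_0\mathsf R(\theta'')$. This includes both matrices in \eqref{eq:target}. Since $A(Z+1,e_a)=A_0+O(Z/M)$, three runs of letters $1$ separated by two letters $Z+1$ give \eqref{eq:target}. Their lengths can be found by exhaustive search. Finally all $d(i,j)$ are $O(Z^2)$, so the entries \eqref{eq:Cramer} are $O(Z^6)=O(M)$, and the norm is $O(M^3)$.
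\end{proof}

\subsection{Proof of Theorem \ref{thm:sim}}

\paragraph{Parameters}

We may assume that $R$ is large. Note that $N=N_++N_-\le2R$. We may also assume $|h^a_{x-1,x}|\ge R^{-4}$, since enforcing this changes the evolution up to time $R$ by $O(R^{-2})$. Take
\[
Q=R^3,\qquad Z=R^8,\qquad M=Z^7,
\]
and let $1/\varepsilon$ be an odd integer within $2$ of $w/\kappa^2$. Then $\varepsilon$ depends only on $R$, and
\[
\varepsilon w\asymp\kappa^2,\qquad\varepsilon=O(\kappa^2M^5).
\]
For $x=1,\dots,S$ choose a coupler by Proposition \ref{prop:coupler} with
\begin{equation}\label{eq:ab}
\alpha_a=\frac{\varepsilon w\,h^a_{xx}}{l_a^2},\qquad\beta_a=\frac{\varepsilon w\,h^a_{x-1,x}}{l_ar_a},
\end{equation}
except that $\beta_a=1$ for $x=1$. These values are admissible by Proposition \ref{prop:mol}. Our word is coupler $1$, molecule, coupler $2$, molecule, \dots, coupler $S$, molecule. Its largest letter is $L$, and the corresponding Ising chain has length $\ell=O(RL)$.

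\paragraph{One particle}

Write the matrix of this word as $J=J_0+V$, where $J_0$ is the direct sum of the matrices of the molecules and couplers. Then $\|V\|=L^{-1/2}=M^{-18}$. Let $f_{a,x}$ be the copy of $f^a$ in molecule $x$, and let $\mathcal V$ be the span of these vectors. The vector $Vf_{a,x}$ has the component $-l_a$ at the end of coupler $x$, the component $-r_a$ at the beginning of coupler $x+1$ if $x<S$, and no others.

On $\mathcal V^\perp$ the operator $J_0-e_a$ has an inverse of norm $O(M^3)$. So the compression of $J-e_a$ to $\mathcal V^\perp$ has an inverse $G_a$, which differs from the former inverse by $O(M^{-12})$. Put $\chi_{a,x}=f_{a,x}-G_aVf_{a,x}$. Then
\begin{equation}\label{eq:one}
J\chi_{a,x}=e_a\chi_{a,x}+\K f_{a,x},
\end{equation}
where $\K$ is the operator on $\mathcal V$ defined by
\[
\langle f_{a',x'},\K f_{a,x}\rangle=-\langle Vf_{a',x'},G_aVf_{a,x}\rangle .
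\]
We have $\|\K\|=O(\kappa^2M^3)$, and the map $f_{a,x}\mapsto\chi_{a,x}-f_{a,x}$ has norm $O(\kappa M^3)$. By \eqref{eq:ab}, the part of $\K$ from species $a$ to itself is
\begin{equation}\label{eq:Kaa}
-\varepsilon w\,h^a+O(\kappa^2R^{-8}).
\end{equation}

\paragraph{Many particles}

On the Hubbard space with the given $N_\pm$, let $\Phi_0$ send a configuration to the wedge product of the corresponding $f_{a,x}$, and let $\Phi_1$ send it to that of the $\chi_{a,x}$. Then $\Phi_0$ is an isometry and $\Phi_1-\Phi_0=O(N\kappa M^3)$. Put $E=N_+e_++N_-e_-$ and
\[
\mathbf H=\dG(J)-\varepsilon W-E .
\]
Let $W^\circ_x$ be the copy of $W^\circ$ on molecule $x$. By Proposition \ref{prop:blocks}(c), the bonds which touch no molecule contribute nothing to $W\Phi_0$. The bonds adjacent to a block of size $L$ contribute $O(M^{-28})$ each, both to $W\Phi_0$ and to $W^\circ_x\Phi_0$. The other terms of $W$ and $\sum_xW_x^\circ$ coincide. Using also \eqref{eq:one} and $\|W\|\le25N^2L^2$, we obtain
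\begin{equation}\label{eq:many}
\mathbf H\Phi_1=\Bigl(\dG(\K)-\varepsilon\sum_xW^\circ_x\Bigr)\Phi_0+O\bigl(N^2\kappa^3M^6+\varepsilon N^3L^2\kappa M^3+\varepsilon SM^{-28}\bigr).
\end{equation}
The error is $O(\kappa^2/M)$.

We split the main term of \eqref{eq:many} according to the eigenvalues of $\dG(J_0)$, which equals $E$ on the range of $\Phi_0$. The part of $\K$ which changes the species shifts this eigenvalue by $\pm(e_+-e_-)$. Next, $(W^\circ-w_\bullet)\Psi_\bullet$ is orthogonal to $\Psi_\bullet$ and has the same number of particles. By Proposition \ref{prop:mol}, it is a combination of eigenvectors of the molecule whose energies differ from that of $\Psi_\bullet$ by at least $e_+-e_-$. The remaining terms are \eqref{eq:Kaa} and the numbers $w_\bullet$. Hence
\[
\mathbf H\Phi_1=\Phi_0K+\Xi+O(\kappa^2R^{-7}),\qquad K=-\varepsilon w\Hub-\varepsilon(w_+N_++w_-N_-),
\]
where the range of $\Xi$ lies in the spectral subspace $|\dG(J_0)-E|\ge e_+-e_-$. Both $\|\Xi\|$ and $\|K\|$ are $O(\kappa^2M^{11})$.

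Put $\Xi'=(\dG(J_0)-E)^{-1}\Xi=O(\kappa^2M^{13})$ and $\Phi=\Phi_1-\Xi'$. Since $\|\dG(V)-\varepsilon W\|=O(M^{-17})$,
\[
\mathbf H\Phi-\Phi K=(\Phi_0-\Phi)K-(\dG(V)-\varepsilon W)\Xi'+O(\kappa^2R^{-7})=O(\kappa^2R^{-7}).
\]
Proposition \ref{prop:pert}(a) now shows that for $0\le t\le R$, up to a scalar phase,
\begin{equation}\label{eq:final}
e^{-it\mathbf H/(\varepsilon w)}\Phi_0=\Phi_0\,e^{it\Hub}+O(R^{-6}).
\end{equation}

\paragraph{Return to the Ising chain}

Let $\eta(\sigma)$ have $\sigma_{a,x}$ particles in the trap $i_a$ of molecule $x$, and no other particles. Define $z(\sigma)=z(s,\eta(\sigma))$. As the traps have size $1$, the basis vector $|\eta(\sigma)\rangle$ lies in $\ker H_0$. By Proposition \ref{prop:mol}, $\Phi_0$ is within $O(N/Q)=O(R^{-2})$ of a map $|\sigma\rangle\mapsto\pm|\eta(\sigma)\rangle$.

Apply Proposition \ref{prop:pert}(b) to $\ZR$, with $v=5N\varepsilon$ and $g=L^{-2}$. Up to a phase, the left side of \eqref{eq:final} equals $e^{-it\ZR/(\varepsilon^2w)}\Phi_0$ with an error
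\[
O\bigl(N\varepsilon L^2+RN^3\varepsilon L^4/w\bigr)=O(1/M).
\]
Let $\ell_R=O(RL)$ be an upper bound for $\ell$ depending only on $R$. Choose an integer $\Delta\asymp R^3\ell_R^3/(\varepsilon^2w)$, and put $U=(1/\varepsilon-1)\Delta/2$ and $\tau=1/(\mu\varepsilon^2w)$. The error in Proposition \ref{prop:ZR} up to time $\tau R$ is then $O(R^{-2})$.

Altogether, the Ising evolution for time $\tau t$ agrees with $e^{it\Hub}$ to within $O(R^{-2})$, apart from a phase and the signs of the basis vectors. Since $\Hub$ is real, this proves the required estimate. All parameters are polynomially bounded. They are computed from one- and two-particle matrices of polynomial size, and $\tau$ can be rounded to a rational number.

Finally, $z(\sigma)$ ends with the piece of the last trap, followed by a word which does not depend on $\sigma$. That piece is $1$ if $\sigma_{-,S}=0$ and $101$ if $\sigma_{-,S}=1$, and it is preceded by a letter $1$. We take for $j$ the position just before its last letter. \qed

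\section{Computation with a Hubbard chain}\label{sec:comp}

We will confine each particle to an interval, called a cell, such that consecutive cells share one site. A particle then interacts with its neighbours only through the two end values of its wave function. We first describe a model of computation with this structure, and then realize it with tridiagonal matrices.

\subsection{A chain of registers}

The construction is based on Feynman's clock \cite{Fey}, with a sweeping head as in \cite{AGIK}.

Using swaps, each made of three CNOT gates, we rewrite $\mathcal C$ as a circuit $g_m\cdots g_1$ on $q=\max(n,3)$ qubits in a line. Here $m=O(n^2)$, $g_1$ is the identity, and the output is qubit $q$. Each $g_i$ is either the Hadamard gate on qubit $1$, or a \emph{classical} gate, which flips one bit when the values of its neighbours lie in a given set. Put $\xi_i=g_i\cdots g_1|0\cdots0\rangle$.

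We use registers $1,\dots,q+1$, which move one at a time. In round $i=1,\dots,m$ the registers $1,2,\dots,q$ move in this order. They are followed by $q-1,\dots,2$ if $i<m$, and by $q+1$ if $i=m$. Consecutive moves are thus made by neighbouring registers. \emph{Stage} $s$ is the situation after $s$ moves. It belongs to the round of move $s$, and stage $0$ belongs to round $1$.

The value $x_j$ of register $j$ consists of a \emph{clock}, which counts its moves, and a \emph{window} of bits. For $j\le q$ the window holds the bits with indices in $\{j-1,j,j+1\}\cap[1,q]$. The window of register $q+1$ is empty before its move, and holds bit $q$ afterwards.

A \emph{snapshot} at a stage of round $i$ is obtained from strings $y,y'\in\{0,1\}^q$ with $\langle y'|g_i|y\rangle\ne0$. Each register receives its clock at that stage. It takes its window from $y'$ if it has already moved in round $i$, and from $y$ otherwise. In round $1$ we allow only $y=y'=0\cdots0$. Let $x^0$ be the snapshot at stage $0$.

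Add two dummy registers $0$ and $q+2$, with a single value each. For $0\le j\le q+1$, the \emph{levels of cell $j$} are the pairs $(x_j,x_{j+1})$ which occur in some snapshot. They can be listed in polynomial time. The \emph{initial level} is the one in $x^0$. For $j\ge1$ it is the only level of cell $j$ in which register $j$ has clock $0$.

Let $\mathcal F$ have as an orthonormal basis all sequences $x$ whose consecutive pairs are levels. Given real functions $l_j,r_j,d_j$ on the levels of cell $j$, put
\[
v_j(x)=r_{j-1}(x_{j-1},x_j)\,l_j(x_j,x_{j+1}),
\]
and define on $\mathcal F$
\begin{equation}\label{eq:K}
\K=\sum_{j=0}^{q+1}d_j(x_j,x_{j+1})+\sum_{j=1}^{q+1}\K_j,\qquad\langle x'|\K_j|x\rangle=v_j(x')v_j(x)\prod_{i\ne j}\mathbf 1_{x'_i=x_i}.
\end{equation}

\begin{proposition}\label{prop:reg}
There is an integer $B$, depending only on $n$ and polynomially bounded, for which the following holds. One can choose rational weights with $|l_j|,|r_j|\in[1/B,B]$ and $|d_j|\le B$, and with $l_j=1$ on the initial levels, such that $e^{-i\pi\K/2}|x^0\rangle$ is within $O(n^{-2})$ of a unit vector in which register $q+1$ has moved and holds the bit $1$ with probability $\acc$.
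\end{proposition}

\begin{proof}
\emph{Possible transitions.} Let $x$ be a snapshot at stage $s$, and let the basis sequence $x'$ differ from it only at register $j$. Suppose the clock of $x'_j$ is larger, and let $s'$ be the first stage at which register $j$ has this clock. The two pairs containing $x'_j$ are levels, and clocks never decrease. So neither neighbour of $j$ moves between stages $s$ and $s'$. Consecutive moves are made by neighbours, hence $s'=s+1$. In the same way, a smaller clock must be the clock at stage $s-1$. Thus $x'$ has the clocks of stage $s-1$, $s$ or $s+1$.

Given these clocks, the window of $x'_j$ is determined by its neighbours, with one exception. Indeed, each of its bits is shared with a neighbour. In a level, the two copies of a shared bit agree, unless the bit is the target of the current gate and only one of the two registers has moved in this round. If that gate is classical, its control bits lie in the two windows and fix the relation between the copies. The exception is the first stage of a Hadamard round, which we call a \emph{special} stage. There the copies $\alpha$ and $\beta$ of bit $1$ in registers $1$ and $2$ are unrelated.

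\emph{History states.} To a stage of round $i$ which is not special, associate the superposition of its snapshots with amplitudes $\xi_i(y')$. To a special stage associate two vectors. The first is supported on $\alpha=\beta$, with amplitudes $\xi_{i-1}(\beta,y_2,\dots,y_q)$. The second is supported on $\alpha\ne\beta$, with amplitudes $\xi_i(\alpha,y_2,\dots,y_q)$. In chronological order we get orthonormal vectors $\psi_0=|x^0\rangle,\psi_1,\dots,\psi_T$. Put $b_k=\sqrt{k(T+1-k)}$ and $\delta=1/(nT)$. We will arrange that
\begin{equation}\label{eq:path}
\K\psi_k=b_k\psi_{k-1}+b_{k+1}\psi_{k+1}+O(\delta^2T).
\end{equation}

\emph{Weights.} The \emph{active cell} of stage $s$ is the cell between the registers which make moves $s$ and $s+1$. For the first and last stages it is cell $0$ and cell $q+1$. Its pair of clocks occurs at no other stage, and we call the levels with these clocks the active levels of the stage. On all levels which are never active we set $l_j=r_j=1$ and $d_j=0$.

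Of the two weights $l,r$ of an active level, the \emph{incoming} one enters $v_j$ for the register $j$ which has just moved. The \emph{outgoing} one enters $v_j$ for the register which moves next. An unused weight at the first or last stage is set to $1$. The matrix element of a move is then the outgoing weight before it times the incoming weight after it. For a stage which is not special and has the vector $\psi_k$, we take incoming weight $b_k$ and outgoing weight $1$, subject to the following change.

Consider a special stage, with vectors $\psi_k$ and $\psi_{k+1}$. Replace the outgoing weight of the previous stage and the incoming weight of the next stage by $\delta$. On the active levels of the special stage, which belong to cell $1$, put
\[
\begin{array}{c|cc}
&l_1&r_1\\\hline
\alpha=\beta&b_k/\delta&(-1)^\alpha\,\delta b_{k+1}/(\sqrt2\,b_{k+2})\\[2pt]
\alpha\ne\beta&\delta b_{k+1}/(\sqrt2\,b_k)&b_{k+2}/\delta
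\end{array}
\]
The previous stage is now joined to $\alpha=\beta$ with amplitude $b_k$, and to $\alpha\ne\beta$ with amplitude $O(\delta^2T)$. The next stage is joined to $\alpha\ne\beta$ with amplitude $b_{k+2}$, and to $\alpha=\beta$ with amplitude $O(\delta^2T)$. From a snapshot with $\alpha=\beta$, register $1$ flips $\alpha$ with amplitude $b_{k+1}/\sqrt2$, and register $2$ flips $\beta$ with amplitude $(-1)^\alpha b_{k+1}/\sqrt2$. The resulting matrix from the old value of $\beta$ to the new value of $\alpha$ is $b_{k+1}$ times the Hadamard matrix.

The diagonal entry $\sum_jv_j(x)^2$ is the same for all snapshots $x$ in $\psi_k$. We cancel it by the value of $d$ on the corresponding active levels. This gives \eqref{eq:path}.

\emph{Evolution.} The tridiagonal matrix with zero diagonal and off-diagonal entries $b_k$ is twice a generator of rotations in the spin $T/2$ representation. At time $\pi/2$ it carries the first basis vector to the last one, up to a phase \cite{Per,CDEL}. By Proposition \ref{prop:pert}(a), $e^{-i\pi\K/2}\psi_0$ is within $O(\delta^2T^2)=O(n^{-2})$ of a phase times $\psi_T$. All weights satisfy polynomial bounds, and they can be rounded to rationals.
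\end{proof}

\subsection{Jacobi matrices with prescribed end values}

A Jacobi matrix is a real symmetric tridiagonal matrix with positive off-diagonal entries. We use the classical inverse spectral theorem, see \cite{dBG}: any distinct real numbers, together with positive numbers whose squares sum to $1$, are the eigenvalues and the first components of the unit eigenvectors of a unique Jacobi matrix. It is computed by Gram--Schmidt orthogonalization, in polynomial time when the eigenvalues and the squares are rational. If $\mathcal P$ is its characteristic polynomial, the corner entry of the resolvent shows that the unit eigenvector with eigenvalue $\lambda$ satisfies
\begin{equation}\label{eq:ends}
(\text{first component})\times(\text{last component})=C/\mathcal P'(\lambda),
\end{equation}
where $C>0$ is the product of the off-diagonal entries. We control the last components by placing an auxiliary eigenvalue next to each prescribed one.

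\begin{proposition}\label{prop:Jacobi}
Let $B\ge2$ be an integer, let $Y/B^2$ be large, and let $0<\vartheta\le1/Y$. Let $\mathcal A$ be a set of integers in $[-B,B]$. For $k\in\mathcal A$ let $|\delta_k|\le\vartheta$ and $|l_k|,|r_k|\in[1/(BY),B]$, except that $l_{k'}=Y$ and $r_{k''}=Y$ for two distinct elements $k',k''$. Put $\delta_k=0$ for $k\notin\mathcal A$. Then there is a Jacobi matrix of size $4B^2+2$ with the following properties.

(a) For $k\in\mathcal A$, the number $k+\delta_k$ is an eigenvalue. It has a unit eigenvector whose first and last components are $l_k/Y$ and $r_k/Y$, up to factors $1+O(B^2/Y)$.

(b) Every other eigenvalue has the form $k+\delta_k+\theta$, with an integer $|k|\le B^2$ and $\vartheta/(16B^3Y^3)\le|\theta|\le\vartheta$.
\end{proposition}

\begin{proof}
Put $\vartheta'=\vartheta/(BY)^2$ and
\[
p_k=\left(\frac{(B^2!)^2}{(B^2+k)!\,(B^2-k)!}\right)^2,\qquad|k|\le B^2 .
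\]
Then $p_k\le1$, and $p_k\ge(1-1/B)^{2B}\ge1/16$ for $|k|\le B$. For each integer $|k|\le B^2$ we prescribe two eigenvalues:
\[
\lambda_k=k+\delta_k,\quad\lambda'_k=\lambda_k-\frac{\vartheta'p_k}{l_kr_k}\quad(k\in\mathcal A),\qquad\quad\lambda_k=k+2\vartheta',\quad\lambda'_k=k+\vartheta'\quad(k\notin\mathcal A).
\]
This gives (b). Both eigenvalues are within $2\vartheta$ of $k$, so
\[
\mathcal P'(\lambda_k)=(\lambda_k-\lambda_k')\,(B^2!)^4\,p_k^{-1}\bigl(1+O(B^2/Y)\bigr),
\]
and the same holds for $-\mathcal P'(\lambda'_k)$. Hence, up to factors $1+O(B^2/Y)$, the number $\vartheta'(B^2!)^4/\mathcal P'$ equals $l_kr_k$ at $\lambda_k$ and $-l_kr_k$ at $\lambda'_k$ if $k\in\mathcal A$. It is $O(1)$ at the other eigenvalues.

Choose the first components proportional to $l_k$ at $\lambda_k$ and to $|l_kr_k|^{1/2}$ at $\lambda'_k$ for $k\in\mathcal A$, and to $1$ elsewhere. Negative signs are absorbed in the eigenvectors. By \eqref{eq:ends}, the last components are positively proportional to $r_k$, $\pm|l_kr_k|^{1/2}$ and $O(1)$ respectively, up to factors $1+O(B^2/Y)$. In both lists the sum of the squares is $Y^2(1+O(B^2/Y))$, the main term coming from $k'$ or $k''$. Normalizing the lists gives (a).
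\end{proof}

\subsection{Proof of Theorem \ref{thm:hub}}

We may assume that $n$ is large. Take the weights of Proposition \ref{prop:reg}.

\paragraph{Energies}

Number the values of each register by integers in $[0,p)$, where $p$ is polynomially bounded, and put $\omega_j(x_j)=p^{\,j\bmod3}x_j$. Give the level $(x_j,x_{j+1})$ of cell $j$ the energy
\[
\omega_{j+1}(x_{j+1})-\omega_j(x_j).
\]
The levels of one cell have distinct integer energies, of modulus less than $p^3$. For a basis sequence of $\mathcal F$ the total energy telescopes to $0$, the dummy values being numbered $0$.

Suppose that cells $j-1$ and $j$ pass from the levels $(x_{j-1},x_j)$ and $(x_j,x_{j+1})$ to levels $(x'_{j-1},x'_j)$ and $(x''_j,x'_{j+1})$. The change of energy is a combination of $1,p,p^2$ with integer coefficients of modulus less than $p$. So it vanishes exactly when
\begin{equation}\label{eq:res}
x'_{j-1}=x_{j-1},\qquad x'_j=x''_j,\qquad x'_{j+1}=x_{j+1}.
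\end{equation}
In other words, conservation of energy allows only the transitions which occur in $\K_j$.

\paragraph{The chain}

Enlarge $B$ so that $B\ge\max(3p^3,n^2)$, and put $Y=B^{10}$. We modify the weights as follows.
\begin{itemize}
\item In every cell, multiply $l_j$ by $Y$ on the initial level. For $j\ge1$, divide $r_{j-1}$ by $Y$ on all levels in which register $j$ has clock $0$.
\item In the last cell, set $r_{q+1}=Y$ on the level in which register $q+1$ holds the bit $0$.
\item To every other cell add an extra level with energy $3p^3$ and weights $l=1$, $r=Y$.
\end{itemize}
None of these changes affects the functions $v_j$ on the basis of $\mathcal F$.

Put
\[
\vartheta_{\mathrm{even}}=\frac1Y,\qquad\vartheta_{\mathrm{odd}}=\frac{\vartheta_{\mathrm{even}}}{32B^3Y^3},\qquad g=\frac{\vartheta_{\mathrm{odd}}}{16B^3Y^3},\qquad\Lambda=\frac{Y^5}{g}.
\]
Apply Proposition \ref{prop:Jacobi} to cell $j$, with $\mathcal A$ its set of energies and $\vartheta$ chosen by the parity of $j$. Take $\delta_k=d_j/(\Lambda Y^4)$ on the original levels and $\delta_k=0$ on the extra level. Call the resulting matrix $J_j$.

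Place cells $0,\dots,q+1$ from left to right as intervals of $4B^2+2$ sites, consecutive intervals sharing one site. Assign the two species alternately, with species $-$ in the last cell. Let $h^a$ be the direct sum of the matrices $\Lambda J_j$ of the cells of species $a$, and zero elsewhere. Start with one particle at the left end of each cell. The particles stay in their cells, and on the tensor product of the cells
\[
\Hub=\Lambda\sum_{j=0}^{q+1}J_j+\sum_{j=1}^{q+1}\Pi_j .
\]
Here $\Pi_j$ is the projection on the event that particles $j-1$ and $j$ are both at their common site.

\paragraph{The evolution}

Let $H_0$ be obtained from $\Lambda\sum_jJ_j$ by deleting the terms $\delta_k$ from all the eigenvalues, keeping the eigenvectors. Then $V=\Hub-H_0$ has norm at most $q+2$. Let $\Phi_0$ send a basis sequence of $\mathcal F$ to the product of the eigenvectors of its levels, so that $H_0\Phi_0=0$. Write
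\[
V\Phi_0=\Phi_0K+\Xi,\qquad K=\Phi_0^*V\Phi_0 .
\]
By Proposition \ref{prop:Jacobi}(a), the matrix elements of $\Phi_0^*\Pi_j\Phi_0$ are those of $Y^{-4}\K_j$, up to factors $1+O(B^2/Y)$. Each row of $\K_j$ has at most $p$ nonzero entries, of modulus at most $B^4$. Therefore
\[
Y^4K=\K+O(B^8/Y)=\K+O(n^{-2}).
\]

The range of $\Xi$ lies in the span of product eigenvectors which are outside $\Phi_0\mathcal F$, but differ from one of its basis vectors only in two adjacent cells. We claim that their $H_0$-energies have modulus at least $\Lambda g$. If both cells are in original levels, the energy is a nonzero integer multiple of $\Lambda$, by \eqref{eq:res}. The same is true if one is in its extra level and the other in an original or extra level, because $3p^3$ is too large to be compensated. Otherwise at least one eigenvalue is of the kind in Proposition \ref{prop:Jacobi}(b). The energy is then $\Lambda$ times the sum of an integer and one or two shifts $\theta$. A shift in an even cell is at least twice as large in modulus as any shift in an odd cell. So the sum of the shifts has modulus between $g$ and $1/2$, and the claim follows.

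Put $\Phi=\Phi_0-H_0^{-1}\Xi$. Then
\[
\|\Phi-\Phi_0\|\le(q+2)Y^{-5},\qquad\|\Hub\Phi-\Phi K\|\le2(q+2)^2Y^{-5}.
\]
At the time $t=\pi Y^4/2$, which depends only on $n$, Proposition \ref{prop:pert}(a) gives
\[
e^{-it\Hub}\Phi_0=\Phi_0\,e^{-i\pi\K/2}+O(n^{-2}).
\]

The eigenvector of each initial level has first component $1-O(B^2/Y)$. Hence our initial configuration is within $O(qB/\sqrt Y)=O(n^{-2})$ of $\Phi_0|x^0\rangle$. In the same way, the eigenvector of the last cell in which register $q+1$ holds the bit $0$ is within $O(n^{-2})$ of the basis vector at the right end $S$ of the chain. By Proposition \ref{prop:reg}, the probability of $\sigma_{-,S}=1$ at time $t$ is $1-\acc+O(n^{-2})$. All sizes and entries are polynomially bounded, and rounding $t$ and $h^\pm$ to rationals with inverse polynomial accuracy completes the proof. \qed

\end{document}
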